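\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{housing}{Housing Theorem}
\newtheorem*{rankthm}{Rank Theorem}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Mb}{\overline M}
\newcommand{\Q}{\mathbb Q}
\newcommand{\uc}{u^{\mathrm c}}
\newcommand{\us}{u^{\mathrm s}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}

\title{A residue formula for socle pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Housing Theorem and the Rank Theorem of Janda and Pixton on the $\lambda_g$-pairing of $\kappa$-classes with tautological classes on $M_g^c$. To each tautological class we attach one homogeneous polynomial in variables $u_0,u_1,u_2,\dots$. The polynomial records the $\lambda_g$-pairing of the class with the $\kappa$-classes, and after setting $u_0=u_2=\dots=0$ it records the $\lambda_g\lambda_{g-1}$-pairing. Both facts come from the same change of variable in a residue.
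\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $\Mb_{g,n}$ for the moduli space of stable curves of genus $g$ with $n$ markings. It contains the open subsets $M_{g,n}\subset M_{g,n}^c$ of smooth curves and of curves of compact type. The rational Chow ring of each of these spaces contains the tautological ring $R^*$, which in turn contains the ring $\kappa^*$ generated by $\kappa_1,\kappa_2,\dots$. Pandharipande \cite{Pa} determined $\kappa^*(M^c_{g,n})$ for $n>0$. This paper is about the case $n=0$, $g\ge2$.

For smooth curves we have $R^*(M_g)=\kappa^*(M_g)$. In $R^*(M_g^c)$ there is also the ideal $BR^*(M_g^c)$ of boundary classes, spanned by the pushforwards of tautological classes along gluing maps. The pushforwards of $1$ are the \emph{pure boundary strata}, and their span is denoted by $PBR^*(M_g^c)$.

Fix $r,d\ge0$ with $r+d=2g-3$. Integrating a product of classes over $\Mb_g$ against $\lambda_g$, or against $\lambda_g\lambda_{g-1}$, defines pairings
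\[
 R^d(M_g^c)\times R^r(M_g^c)\to\Q,\qquad R^r(M_g)\times R^{g-2-r}(M_g)\to\Q .
\]
For a subspace $W\subset R^r(M_g^c)$, let $\rk W$ be the rank of the first pairing on $\kappa^d(M_g^c)\times W$. Janda and Pixton \cite{JP} proved the following two statements, which had been conjectured by Pandharipande.

\begin{housing}
We have $\rk BR^r(M_g^c)=\rk PBR^r(M_g^c)$. The common value is the number of partitions of $d$ having either at most $r$ parts, or exactly $r+1$ parts of which at least two are even.
\end{housing}

\begin{rankthm}
The difference $\rk R^r(M_g^c)-\rk BR^r(M_g^c)$ is the rank of the $\lambda_g\lambda_{g-1}$-pairing
\[
 \kappa^r(M_g)\times\kappa^{g-2-r}(M_g)\to\Q .
\]
\end{rankthm}

The proof in \cite{JP}, which is the only earlier one we know of, inverts a triangular matrix by an alternating sum over chains of partitions. A cancellation argument turns the resulting coefficients into counts of permutations, and six further combinatorial interpretations connect these counts with the $\lambda_g\lambda_{g-1}$-integrals.

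We start from the same geometric facts and replace all of this combinatorics by a change of variable. The two families of integrals turn out to be given by one residue formula, with $y=w$ for $\lambda_g$ and $y=w^2/2$ for $\lambda_g\lambda_{g-1}$. Inserting $\kappa$-classes replaces the coordinate $w$ in the denominator by a new coordinate $x$. Consequently both integrals are the \emph{same} polynomial in the Taylor coefficients $u_0,u_1,\dots$ of $dy/dx$. Up to normalization, $dy/dx$ is a general series in the first case and a general odd series in the second. The pure boundary strata give exactly the monomials which vanish on odd series, and the two theorems follow.

The coordinate $x$ has its origin in work on Weil--Petersson volumes. Kaufmann, Manin and Zagier \cite[Theorem 2.4]{KMZ} expressed the $\kappa$-integrals in genus $0$ as the coefficients of an inverse power series. This is the case $g=0$, $\theta=1$ of our Lemma~\ref{lem:poly}, and the iterated integrals $J^a(x)$ below occur in their equations (1.25) and (1.26). The series $f$ below is the substitution of Manin and Zograf \cite[Theorem 4.1]{MZ}, who also use the genus $0$ integrals as polynomial generators \cite[Theorem 5.1]{MZ}. What we add is that one homogeneous polynomial computes both pairings. No result of \cite{JP}, \cite{KMZ} or \cite{MZ} is assumed.

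\subsection{Consequences}

The argument gives an explicit identity between the two pairings, Theorem~\ref{thm:rank}, which also contains the sharper form \cite[Theorem 2]{JP} of the Rank Theorem. It shows as well that both theorems remain true if $BR^r(M_g^c)$ is taken to be the whole kernel of the restriction $R^r(M_g^c)\to R^r(M_g)$. The identity rests on the known formulas for Hodge integrals, so the explanation it gives for the Rank Theorem is algebraic rather than geometric.

\subsection{Plan of the paper}

Section~\ref{sec:taut} states the standard facts that we use and proves the residue formula. The Housing Theorem is deduced in Section~\ref{sec:housing} and the Rank Theorem in Section~\ref{sec:rank}.

\section{The tautological ring}\label{sec:taut}

In this section $(g,n)$ is any pair with $2g-2+n>0$, and $N=2g-3+n$.

\subsection{Tautological classes}\label{sec:classes}

Let $\pi\colon\Mb_{g,n+m}\to\Mb_{g,n}$ forget the last $m$ markings. For $m=1$ we have the definition $\kappa_a=\pi_*(\psi_{n+1}^{a+1})$ and the standard rules $\psi_{n+1}\pi^*\psi_i=\psi_{n+1}\psi_i$ and $\pi^*\kappa_a=\kappa_a-\psi_{n+1}^a$ (see \cite{AC}). Put $\Psi=\psi_{n+1}\cdots\psi_{n+m}$. Forgetting one marking at a time gives
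\begin{equation}\label{eq:pull}
 \Psi\,\pi^*\psi_i=\Psi\,\psi_i,\qquad
 \Psi\,\pi^*\kappa_a=\Psi\,\bigl(\kappa_a-\psi_{n+1}^a-\dots-\psi_{n+m}^a\bigr).
\end{equation}

For $m\ge0$, $\sigma\in\mathbb Z_{>0}^m$ and $\tau\in\mathbb Z_{\ge0}^n$, define the \emph{basic class}
\[
 \theta(\sigma;\tau)=\pi_*\bigl(\psi_1^{\tau_1}\cdots\psi_n^{\tau_n}\,\psi_{n+1}^{\sigma_1+1}\cdots\psi_{n+m}^{\sigma_m+1}\bigr)\in R^k(\Mb_{g,n}),
 \qquad k=\sum_j\sigma_j+\sum_i\tau_i .
\]
By \eqref{eq:pull} and the projection formula,
\[
 \kappa_a\,\theta(\sigma;\tau)=\theta(\sigma_1,\dots,\sigma_m,a;\tau)-\sum_{j=1}^m\theta(\sigma_1,\dots,\sigma_j+a,\dots,\sigma_m;\tau).
\]
Hence every monomial in $\psi$- and $\kappa$-classes is a linear combination of basic classes.

A stable tree $\Gamma$, with vertices $v$ of genus $g(v)$ and valence $n(v)$, has a gluing map $\xi_\Gamma\colon\prod_v\Mb_{g(v),n(v)}\to\Mb_g$, where $g=\sum_v g(v)$. The pushforwards of monomials in $\psi$- and $\kappa$-classes along these maps span $R^*(M_g^c)$ \cite[Appendix A]{GrP}. Thus $R^*(M_g^c)$ is spanned by the classes
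\begin{equation}\label{eq:gen}
 \xi_{\Gamma*}\Bigl(\prod_v\theta_v\Bigr),\qquad\text{each $\theta_v$ a basic class on $\Mb_{g(v),n(v)}$},
\end{equation}
and $BR^*(M_g^c)$ is spanned by those for which $\Gamma$ has an edge. We also use the splitting rules
\begin{equation}\label{eq:split}
 \xi_\Gamma^*\kappa_a=\sum_v\kappa_a^{(v)},\qquad \xi_\Gamma^*\lambda_g=\prod_v\lambda_{g(v)},
\end{equation}
where $\kappa_a^{(v)}$ is the class $\kappa_a$ of the factor $v$. The $\lambda$-classes are preserved by $\pi^*$. Finally, $\lambda_g$ vanishes on $\Mb_g\setminus M_g^c$ and $\lambda_g\lambda_{g-1}$ vanishes on $\Mb_g\setminus M_g$, so classes on these open sets may be extended arbitrarily in the corresponding integrals (see \cite{Fa,FP2}).

\subsection{Notation concerning power series}

We write $[x^j]h$ for the coefficient of $x^j$ in $h$, and $\Res h\,dw=[w^{-1}]h$. Over a $\Q$-algebra, the residue may equally be computed in any coordinate $x=w+O(w^2)$, since $x^j\,dx$ is exact for $j\ne-1$ and $\Res dx/x=1$.

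In the polynomial ring $\Q[u]=\Q[u_0,u_1,\dots]$, the variable $u_i$ has \emph{degree} $1$ and \emph{weight} $i$. Let
\[
 \mathfrak e=(u_0,u_2,u_4,\dots)
\]
be the ideal generated by the variables of even index. Define a series $u(x)$ and an operator $J$ on $\Q[u][[x]]$ by
\[
 u(x)=\sum_{i\ge0}u_i\frac{x^i}{i!},\qquad J(h)=\int_0^x h(s)\,u(s)\,ds .
\]
With a second set of variables $t=(t_1,t_2,\dots)$, put
\[
 K=\exp\Bigl(\sum_{a\ge1}t_a\kappa_a\Bigr),\qquad f(z)=z\exp\Bigl(-\sum_{a\ge1}t_az^a\Bigr)\in\Q[t][[z]].
\]
The coefficients of $K$ are nonzero multiples of the $\kappa$-monomials. So a class $\alpha$ pairs to zero with all $\kappa$-polynomials exactly when $\int\alpha K\lambda_g=0$ in $\Q[t]$, and likewise for $\lambda_g\lambda_{g-1}$.

\subsection{Integral calculations}

We use two known evaluations. The $\lambda_g$-formula \cite{FP2} and Faber's intersection number formula \cite{Fa,GeP} (for proofs see \cite{LX,BS}) state that
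\begin{align}
 \int_{\Mb_{g,n}}\psi_1^{e_1}\cdots\psi_n^{e_n}\lambda_g&=b_g\,\frac{N!}{\prod_i e_i!}
 &&\text{if } e_i\ge0,\ \textstyle\sum e_i=N,\label{eq:lg}\\
 \int_{\Mb_{g,n}}\psi_1^{e_1}\cdots\psi_n^{e_n}\lambda_g\lambda_{g-1}&=c_g\,\frac{N!}{\prod_i(2e_i-1)!!}
 &&\text{if } g\ge2,\ e_i\ge1,\ \textstyle\sum e_i=g-2+n.\label{eq:lglg}
\end{align}
The constants $b_g$ and $c_g$ depend only on $g$ and are nonzero \cite{FP1,Fa}. For other values of $\sum e_i$ the integrals vanish by dimension. The only nonzero instance with $n=0$ is \eqref{eq:lglg} for $g=2$, which follows from the case $n=1$ because $\kappa_0=2$.

We treat the compact type case (c) and the smooth case (s) together. In each case, define a class $\Lambda$, a function $y$ of a variable $w$, and a transform $h(z)\mapsto\widehat h(w)$ as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|l}
 &\Lambda&y&\qquad\widehat{z^e}\\\hline
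 \text{(c)}&\lambda_g/b_g&w&w^e/e!\quad(e\ge0)\\
 \text{(s)}&\lambda_g\lambda_{g-1}/c_g&w^2/2&w^{2e-1}/(2e-1)!!\quad(e\ge1)
\end{array}
\]
The transform is applied term by term to series in $\Q[t][[z]]$. In case (s) we always assume that $g\ge2$ and that the series are divisible by $z$. In both cases
\begin{equation}\label{eq:hat}
 \widehat z=w,\qquad \widehat{zh}=\int_0^w\widehat h\,dy,
\end{equation}
and \eqref{eq:lg} and \eqref{eq:lglg}, together with the vanishing by dimension, become the single formula
\begin{equation}\label{eq:socle}
 \int_{\Mb_{g,n}}h_1(\psi_1)\cdots h_n(\psi_n)\,\Lambda=N!\,\Res\frac{\widehat h_1\cdots\widehat h_n\,dy}{w^{N+1}}.
\end{equation}

Now insert $K$, and write
\[
 \langle h_1,\dots,h_n\rangle=\int_{\Mb_{g,n}}h_1(\psi_1)\cdots h_n(\psi_n)\,K\Lambda\in\Q[t].
\]
By \eqref{eq:pull} we have $\Psi\,\pi^*K=f(\psi_{n+1})\cdots f(\psi_{n+m})\,K$, so the projection formula gives
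\begin{equation}\label{eq:theta}
 \int_{\Mb_{g,n}}\theta(\sigma;\tau)\,K\Lambda=\langle z^{\tau_1},\dots,z^{\tau_n},\,z^{\sigma_1}f,\dots,z^{\sigma_m}f\rangle .
\end{equation}
The next lemma says that inserting $K$ changes only the denominator in \eqref{eq:socle}.

\begin{lem}\label{lem:res}
Let $x=\widehat f=w+O(w^2)$. In both cases,
\[
 \langle h_1,\dots,h_n\rangle=N!\,\Res\frac{\widehat h_1\cdots\widehat h_n\,dy}{x^{N+1}} .
\]
\end{lem}

\begin{proof}
Fix $g$ and let $n$ vary. Let $E(h_1,\dots,h_n)\in\Q[t]$ be the difference of the two sides. It is $\Q[t]$-multilinear and involves only finitely many coefficients of each $h_i$. If the $h_i$ are powers of $z$, then
\begin{equation}\label{eq:rec}
 \frac{\partial}{\partial t_a}E(h_1,\dots,h_n)=E(h_1,\dots,h_n,z^af),
\end{equation}
because each side of the lemma obeys this rule. For the left side, use $\partial K/\partial t_a=\kappa_aK$ and \eqref{eq:theta} with $\sigma=(a)$. For the right side, $\partial f/\partial t_a=-z^af$ gives, at fixed $w$,
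\[
 \frac{\partial}{\partial t_a}\,\frac{N!}{x^{N+1}}=\frac{(N+1)!\;\widehat{z^af}}{x^{N+2}} .
\]

By \eqref{eq:socle}, all values of $E$ lie in the ideal $\mathfrak m=(t_1,t_2,\dots)$. Suppose that they all lie in $\mathfrak m^j$ for some $j\ge1$. A value of $E$ on powers of $z$ then has no constant term and, by \eqref{eq:rec}, has all its partial derivatives in $\mathfrak m^j$. It therefore lies in $\mathfrak m^{j+1}$, and by multilinearity so do all values of $E$. Hence $E=0$.
\end{proof}

We compute this residue in the coordinate $x$. Expand
\[
 \frac{dy}{dx}=\sum_{i\ge0}\uc_i\frac{x^i}{i!}\quad\text{in case (c)},\qquad
 \frac{dy}{dx}=\sum_{i\ge0}\us_i\frac{x^i}{i!}\quad\text{in case (s)}.
\]
This defines two sequences $\uc,\us$ of elements of $\Q[t]$, which can be substituted into any polynomial in $\Q[u]$.

\begin{lem}\label{lem:poly}
Let $\theta=\theta(\sigma;\tau)$ be a basic class of codimension $k$ on $\Mb_{g,n}$. From the data $g,\sigma,\tau$ define
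\[
 Q_\theta=(N+m)!\,[x^{N+m}]\Bigl(u(x)\prod_{i=1}^nJ^{\tau_i}(1)\prod_{j=1}^mJ^{\sigma_j}(x)\Bigr)\in\Q[u].
\]
Then:
\begin{enumerate}
\item[\rm(1)] $Q_\theta$ is homogeneous of degree $k+1$ and of weight $N-k$, and $Q_\theta=u_N$ if $k=0$;
\item[\rm(2)] $\int_{\Mb_{g,n}}\theta K\lambda_g=b_g\,Q_\theta(\uc)$;
\item[\rm(3)] if $n=0$, then $\int_{\Mb_g}\theta K\lambda_g\lambda_{g-1}=c_g\,Q_\theta(\us)$.
\end{enumerate}
\end{lem}

\begin{proof}
Give $x$ degree $0$ and weight $-1$. Then $u(x)$ has degree $1$ and weight $0$, while $J$ raises the degree by $1$ and lowers the weight by $1$. The product in the definition thus has degree $k+1$ and weight $-k-m$, so its coefficient of $x^{N+m}$ has weight $N-k$. If $k=0$, then $m=0$ and the product is $u(x)$. This proves (1).

Now substitute $\uc$ or $\us$ for $u$, according to the case. Then $dy=u(x)\,dx$, and \eqref{eq:hat} says that $\widehat{zh}=J(\widehat h)$. Hence $\widehat{z^af}=J^a(x)$, and in case (c) also $\widehat{z^a}=J^a(1)$. Applying Lemma~\ref{lem:res} with $n+m$ markings to the right side of \eqref{eq:theta} gives (2) and (3).
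\end{proof}

\begin{lem}\label{lem:generic}
Let $Q\in\Q[u]$ be homogeneous with respect to the degree. Then $Q(\uc)=0$ if and only if $Q=0$, and $Q(\us)=0$ if and only if $Q\in\mathfrak e$.
\end{lem}

\begin{proof}
Let $t$ run through all sequences of rational numbers. Then $f$ runs through all series $z+O(z^2)$ over $\Q$. So $x(w)$ runs through all series $w+O(w^2)$ in case (c), and through all odd ones in case (s). Both sets are groups under composition, so the same holds for the inverse series $w(x)$.

In case (c), $dy/dx=w'(x)$ is therefore an arbitrary series $1+O(x)$. In case (s), $y=w(x)^2/2$ is an arbitrary even series $x^2/2+O(x^4)$, so $dy/dx$ is an arbitrary odd series $x+O(x^3)$. Thus $Q(\uc)=0$ means that the polynomial $Q(1,u_1,u_2,\dots)$ is zero, and $Q(\us)=0$ means that $Q(0,1,0,u_3,0,u_5,\dots)$ is zero. By homogeneity these conditions are equivalent to $Q=0$ and to $Q(0,u_1,0,u_3,\dots)=0$ respectively.
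\end{proof}

\section{The Housing Theorem}\label{sec:housing}

From now on $g\ge2$ and $r+d=2g-3$.

\subsection{Reduction to polynomials}

Let $U\subset\Q[u]$ be the space of polynomials of degree $r+1$ and weight $d$, and let
\[
 H=U\cap\mathfrak e .
\]

\begin{lem}\label{lem:phi}
For each $\alpha\in R^r(M_g^c)$ there is a unique $\Phi(\alpha)\in U$ with
\[
 \int_{\Mb_g}\alpha K\lambda_g=\Phi(\alpha)(\uc).
\]
The map $\Phi$ is linear, and $\rk W=\dim\Phi(W)$ for every subspace $W\subset R^r(M_g^c)$. For a class of the form \eqref{eq:gen},
\begin{equation}\label{eq:phi}
 \Phi(\alpha)=\prod_v b_{g(v)}\,Q_{\theta_v}.
\end{equation}
\end{lem}

\begin{proof}
Uniqueness holds by Lemma~\ref{lem:generic}. It is enough to prove existence for the classes \eqref{eq:gen}. By \eqref{eq:split} the integral is a product over the vertices, so by Lemma~\ref{lem:poly}(2) it is the value of \eqref{eq:phi} at $\uc$. Suppose that $\Gamma$ has $e$ edges, hence $e+1$ vertices, and that $\theta_v$ has codimension $k_v$. Then $r=e+\sum_v k_v$, and by Lemma~\ref{lem:poly}(1) the degree and the weight of \eqref{eq:phi} are
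\[
 \sum_v(k_v+1)=r+1,\qquad \sum_v\bigl(2g(v)-3+n(v)-k_v\bigr)=2g-3-e-\sum_vk_v=d .
\]
So \eqref{eq:phi} lies in $U$. By uniqueness, $\Phi$ is linear and its kernel consists of the classes that pair to zero with $\kappa^d(M_g^c)$. This gives the statement about ranks.
\end{proof}

\subsection{Housing partitions}

The monomials $u_{i_0}\cdots u_{i_r}$ in $U$ correspond, by discarding the indices equal to zero, to the partitions of $d$ with at most $r+1$ parts. Those with an even index form a basis of $H$. Since
\begin{equation}\label{eq:parity}
 (i_0+1)+\dots+(i_r+1)=2g-2,
\end{equation}
the number of even indices is always even. So the basis of $H$ corresponds to the partitions with at most $r$ parts, or with $r+1$ parts of which at least two are even. These are the \emph{housing partitions} of \cite{JP}, and $\dim H$ is the number in the Housing Theorem.

The construction in the next proof is essentially that of \cite[Lemma 2]{JP}.

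\begin{lem}\label{lem:trees}
We have $H\subset\Phi(PBR^r(M_g^c))$.
\end{lem}

\begin{proof}
Take a monomial $u_{i_0}\cdots u_{i_r}\in H$, and let $2q+2$ be its number of even indices. Choose a tree with $q$ trivalent vertices and $q+2$ leaves, and subdivide an edge until there are $r+1$ vertices. Assign the even indices bijectively to the vertices of valence $1$ or $3$, and the odd indices to those of valence $2$. If $v$ receives the index $i_v$, put $g(v)=(i_v+3-n(v))/2$, a nonnegative integer. Then $2g(v)-2+n(v)=i_v+1>0$, so the tree is stable, and by \eqref{eq:parity} its genus is $g$. By \eqref{eq:phi} and Lemma~\ref{lem:poly}(1), $\Phi$ sends the corresponding pure boundary stratum to a nonzero multiple of $\prod_vu_{i_v}$.
\end{proof}

\subsection{Proof of the Housing Theorem}

Let $\alpha\in BR^r(M_g^c)$ be a class \eqref{eq:gen} whose tree has an edge, and let $v$ be a leaf. By Lemma~\ref{lem:poly}(1), the degree and the weight of $Q_{\theta_v}$ add up to the odd number $2g(v)-1$. For a monomial in $u_1,u_3,u_5,\dots$ they add up to an even number. Hence $Q_{\theta_v}\in\mathfrak e$, and $\Phi(\alpha)\in H$ by \eqref{eq:phi}. Together with Lemma~\ref{lem:trees}, this shows that
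\begin{equation}\label{eq:housing}
 \Phi(PBR^r(M_g^c))=\Phi(BR^r(M_g^c))=H .
\end{equation}
By Lemma~\ref{lem:phi}, both ranks in the Housing Theorem equal $\dim H$. \qed

\section{The Rank Theorem}\label{sec:rank}

\subsection{Reformulation}

We first prove a more precise statement: the polynomial $\Phi(\alpha)$, which was defined through the $\lambda_g$-pairing, also computes the $\lambda_g\lambda_{g-1}$-pairing.

\begin{thm}\label{thm:rank}
For every $\alpha\in R^r(M_g^c)$,
\begin{equation}\label{eq:main}
 \int_{\Mb_g}\alpha K\lambda_g\lambda_{g-1}=\frac{c_g}{b_g}\,\Phi(\alpha)(\us).
\end{equation}
Moreover, the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\alpha|_{M_g}$ pairs to zero with $\kappa^{g-2-r}(M_g)$;
\item[\rm(2)] $\Phi(\alpha)\in H$;
\item[\rm(3)] $\alpha-B$ pairs to zero with $\kappa^d(M_g^c)$ for some $B\in PBR^r(M_g^c)$.
\end{enumerate}
\end{thm}

\begin{proof}
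It suffices to check \eqref{eq:main} on the classes \eqref{eq:gen}. If $\Gamma$ has no edge, then $\alpha$ is a basic class $\theta$ and $\Phi(\alpha)=b_gQ_\theta$, so \eqref{eq:main} is Lemma~\ref{lem:poly}(3). If $\Gamma$ has an edge, the left side is zero because $\lambda_g\lambda_{g-1}$ vanishes on the boundary, and the right side is zero by \eqref{eq:housing} and Lemma~\ref{lem:generic}.

Conditions (1) and (2) are equivalent by \eqref{eq:main} and Lemma~\ref{lem:generic}. Condition (3) says that $\Phi(\alpha)\in\Phi(PBR^r(M_g^c))$, which is (2) by \eqref{eq:housing}.
\end{proof}

In particular, $\Phi$ maps the whole kernel of $R^r(M_g^c)\to R^r(M_g)$ onto $H$. This kernel therefore has the same rank as $BR^r(M_g^c)$, as claimed in the introduction.

\subsection{Proof of the Rank Theorem}

By Lemma~\ref{lem:phi} and \eqref{eq:housing},
\[
 \rk R^r(M_g^c)-\rk BR^r(M_g^c)=\dim\bigl(\Phi(R^r(M_g^c))/H\bigr)=\dim\bigl(R^r(M_g^c)/\Phi^{-1}(H)\bigr).
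\]
By Theorem~\ref{thm:rank}, $\Phi^{-1}(H)$ is the kernel of the composite
\[
 R^r(M_g^c)\longrightarrow\kappa^r(M_g)\longrightarrow\operatorname{Hom}\bigl(\kappa^{g-2-r}(M_g),\Q\bigr)
\]
of the restriction and the $\lambda_g\lambda_{g-1}$-pairing. The restriction is surjective, so the last dimension is the rank of that pairing. \qed

\begin{example}
Let $g=3$, $r=1$ and $d=2$. Then $U$ has the basis $u_0u_2,\ u_1^2$, and $H$ is spanned by $u_0u_2$, which comes from the boundary divisor of $M_3^c$. We find
\[
 \Phi(\kappa_1)=b_3\cdot4!\,[x^4]\bigl(u(x)J(x)\bigr)=b_3\,(9u_0u_2+8u_1^2).
\]
Substituting $\uc=(1,\,t_1,\,t_2+\tfrac52t_1^2,\dots)$ gives $b_3(9t_2+\tfrac{61}2t_1^2)$, that is, $\int\kappa_1\kappa_2\lambda_3=9b_3$ and $\int\kappa_1^3\lambda_3=61b_3$. Substituting $\us=(0,1,0,\dots)$ gives $\int\kappa_1\lambda_3\lambda_2=8c_3$, in agreement with \eqref{eq:lglg}.
\end{example}

\end{document}
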